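# Two-body local pseudogenerators for lattice gauge theories with any finite gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum simulator of a lattice gauge theory must uphold Gauss's law against coherent errors. Local pseudogenerators lower the cost of doing so. However, the known constructions are Abelian, their guarantees degrade with system size, and we show that their body order must grow with the coordination number. We remove these three limitations by adding one ancilla qudit per vertex. For every finite gauge group and every lattice, we construct commuting pseudogenerators that are sums of two-body projectors and have a non-negative integer spectrum. At uniform protection strength $V$, we prove that the gauge violation is $O(1/V^2)$ up to times exponential in $V$ and $O(1/V)$ at all times, for arbitrary local errors and any system size. The lifetime and the all-time bound are sharp up to constants. The simulated Hamiltonian needs no coupling to the ancillas, and for Kogut–Susskind theories only its hopping and plaquette coefficients are rescaled.

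## I. Introduction

The physical states of a lattice gauge theory (LGT) obey one constraint per vertex. In a quantum simulator, errors of strength $\lambda$ drive the system out of this target sector. An energy penalty of strength $V$ counters them [1], with guarantees that do not depend on system size [2], and it also applies to non-Abelian groups [3]. For a connected Lie group the penalty is a quadratic Casimir, which is two-body. For a finite group it acts at once on all $m$ degrees of freedom that meet at a vertex.

Halimeh *et al.* [4] introduced local pseudogenerators (LPGs), which are simpler operators that agree with the true generator on the target sector. Building on linear gauge protection [5], they obtained an exponential lifetime for *compliant* coefficient sequences, at the price of a $V$ that grows with the system size $L$. For noncompliant sequences their guaranteed time scales as $V/L^2$. They left open whether commuting LPGs exist for non-Abelian groups. Later work gave numerical evidence for LPG protection in infinite chains [6], a two-body $\mathbb Z_2$ scheme on the honeycomb lattice [7], and Floquet protection of $\mathrm U(1)$ theories with algebraic lifetimes [8]. We know of no published exponential, size-independent guarantee for a two-body term that covers general finite groups and lattices.

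Here we give such a guarantee, and thereby answer the question of Ref. [4] for finite groups once an ancilla is allowed. The main step is a two-body operator that detects the $m$-body Gauss law, is non-negative, has an exactly integer spectrum, and leaves the gauge-invariant dynamics intact.

The closest construction is that of Ocko and Yoshida [9], who followed König [10] in using a hopping ancilla to apply a star operator one factor at a time. We borrow this idea. Their gadget reproduces ground spaces of quantum double models and relies on the commutativity of the simulated terms. Combinatorial gauge symmetry [11] gives two-body models with an exact finite gauge symmetry, but it does not address protecting a given theory from errors. Our ancilla follows a Pólya-urn Markov chain, turned into a Hamiltonian in the standard way [12]. Spectra of closely related chains are known [13,14]. The dynamical estimates use the prethermal normal form of Refs. [15,16], in the logarithm-free version of Gallone [17].

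Section II gives the construction and the main results. Section III treats the $(1+1)$-D $\mathbb Z_2$ LGT and shows that the bounds are sharp. Section IV turns to higher dimensions and non-Abelian groups, and Sec. V concludes. The proofs are in Appendices A and B. All results are analytic.

## II. Ancilla-assisted local-pseudogenerator gauge protection

Let $\Gamma$ be a finite group of order $q\ge2$ with identity $e$. Let $\Lambda$ be a finite lattice of bounded degree whose balls of radius $R$ contain $O((1+R)^d)$ vertices. We call each link and each matter site a *body*, with a Hilbert space of fixed finite dimension. The *star* of vertex $j$ consists of its links and its matter site, labeled $k=1,\dots,m$. The number $m$ may depend on $j$. Gauge transformations are

$$G_j(g)=\bigotimes_{k=1}^m\theta_{j,k}(g),\qquad g\in\Gamma, \tag{1}$$

where $\theta_{j,k}$ is a unitary representation on body $k$. The two representations that act on a link from its two ends commute. The target sector $\mathcal H_{\rm tar}$ consists of the states fixed by all $G_j(g)$. An Abelian background charge is absorbed into one of the $\theta_{j,k}$. The ideal Hamiltonian $H_0$ is a sum of gauge-invariant terms of bounded norm and range.

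We shift an LPG by a constant so that it vanishes on the local target sector. Without ancillas, such an operator cannot be simplified very far.

**Proposition 1.** *Suppose that $m'$ bodies of a star carry the regular representation, as untruncated links and $\mathbb Z_2$ matter qubits do. Let $W\neq0$ be a Hermitian operator on the star that annihilates the local target sector and is a sum of terms acting on at most $b$ bodies. Then $b\ge m'/2$. If $W\ge0$, then $b\ge m'$.*

Thus a simplified LPG of this kind has energies of both signs, which can cancel between vertices. It also cannot be two-body when $m'\ge5$.

### A. Construction

Fix an integer $r\ge1$; the choice $r=1$ suffices throughout. Draw $x=(x_1,\dots,x_m)\in\Gamma^m$ from a Pólya urn. After $i$ draws, the next entry copies any given earlier entry with probability $r/(ri+1)$, and is a fresh uniform element with probability $1/(ri+1)$. If $y$ occurs $N_y$ times in $x$, the resulting law is

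$$\mu(x)=\frac{\prod_{y\in\Gamma}\prod_{i=0}^{N_y-1}(ri+1/q)}{\prod_{i=0}^{m-1}(ri+1)}>0. \tag{2}$$

It is invariant under permutations of the entries and under $x\mapsto hx$ and $x\mapsto xh$ for $h\in\Gamma$. Given the other entries, $x_k$ equals $y$ with probability

$$p_k(y|x)=\frac{r\,\#\{l\ne k:x_l=y\}+1/q}{\nu},\qquad \nu=r(m-1)+1. \tag{3}$$

The ancilla at $j$ is a qudit with $q^{m-1}$ levels $|[x]\rangle$, labeled by the classes $x\sim xh$. Write $x^{k,g}$ for $x$ with $x_k$ replaced by $gx_k$. We define

$$E_{j,k}=\sum_{g\in\Gamma}\sum_{[x]}\sqrt{p_k(x_k|x)\,p_k(gx_k|x)}\;\big|[x^{k,g}]\big\rangle\big\langle[x]\big|\otimes\theta_{j,k}(g), \tag{4}$$

$$W_j=\nu\sum_{k=1}^m(1-E_{j,k}),\qquad H_W=\sum_jW_j. \tag{5}$$

Each term of $W_j$ acts on the ancilla and on a single body.

With $\theta_j(x)=\bigotimes_k\theta_{j,k}(x_k)$, states are loaded by the isometry

$$\mathcal J=\prod_j\mathcal J_j,\qquad \mathcal J_j=\sum_{x:\,x_1=e}\sqrt{q\mu(x)}\;|[x]\rangle\otimes\theta_j(x). \tag{6}$$

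This amounts to preparing each ancilla in a fixed state and applying $m-1$ two-body controlled gates per vertex.

Gauge transformations act on the ancilla by $|[x]\rangle\mapsto|[hx]\rangle$. We denote the combined action by $G_j^+(h)$ and the projector onto its invariant states by $\Pi_j$. For Abelian $\Gamma$ the ancilla is neutral and $G_j^+=G_j$.

For any operator $X$, let $\Phi(X)$ be the average of $\mathcal J^\dagger X\mathcal J$ over all gauge transformations (1). This is a gauge-invariant operator of the original theory, and

$$\langle\phi|\Phi(X)|\psi\rangle=\langle\phi|\mathcal J^\dagger X\mathcal J|\psi\rangle\qquad\text{for }\phi,\psi\in\mathcal H_{\rm tar}. \tag{7}$$

**Theorem 1.**

*(a) The $E_{j,k}$ are projectors. The $W_j$ commute with each other and have spectrum in $\{0,1,\dots,w\}$, where $w=\max_j m\nu$.*

*(b) $\ker H_W=\mathcal J\mathcal H_{\rm tar}$.*

*(c) $W_j$ commutes with all gauge transformations $G^+$, and $1-\Pi_j\le W_j$.*

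*(d) For every gauge-invariant operator $O$ on a set of bodies, there is a unique gauge-invariant operator $\Phi^{-1}(O)$ on the same bodies whose image under $\Phi$ is $O$.*

Part (d) is what preserves the dynamics. An ancilla that simply recorded the electric fields could also enforce an Abelian Gauss law, but hopping would then vanish on projection unless it updated the record too.

### B. Protected dynamics

We implement $H_0'=\Phi^{-1}(H_0)$, whose terms act on the same bodies as those of $H_0$. The faulty theory is

$$H=H_0'+\lambda H_{\rm err}+VH_W. \tag{8}$$

The errors may act on the ancillas as well.

For a set $S$ of vertices, let $\mathcal A_S$ be the algebra generated by the operators on the sites and ancillas of $S$, the operators on links with both ends in $S$, and the $\theta_{j,k}(g)$ with $j\in S$. Algebras of disjoint sets commute, and $W_j\in\mathcal A_{\{j\}}$. For an interaction $X=\sum_SX_S$, with $S$ connected and $X_S\in\mathcal A_S$, set

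$$\|X\|_\kappa=\max_j\sum_{S\ni j}e^{\kappa|S|}\|X_S\|.$$

Fix $\kappa>0$, normalize $\|H_{\rm err}\|_\kappa\le1$, take $\lambda\ge0$, and put $V_0=\|H_0'\|_\kappa+\lambda$. This scale is bounded independently of system size. All finite-range errors with bounded terms are included. We monitor the gauge violation

$$\varepsilon(t)=\frac1{|\Lambda|}\sum_j\langle1-\Pi_j\rangle_t .$$

**Theorem 2.** *Let $V\ge1600\pi V_0/\kappa$, $n_*=\lfloor\kappa V/(160\pi V_0)\rfloor$, $\psi\in\mathcal H_{\rm tar}$ normalized, and $t\ge0$. The constants $c,C>0$ below depend only on $\kappa$, $w$ and the local geometry. For $O\in\mathcal A_Z$, the constant $C_O$ depends also on $|Z|$ and $\|O\|$.*

*(a) Starting from $\mathcal J\psi$,*

$$\varepsilon(t)\le\min\Big\{\frac{2V_0}{V},\ \ 8\pi^2(w+1)\frac{V_0^2}{V^2}+2wV_0t\,2^{-n_*}\Big\}. \tag{9}$$

*(b) There is a gauge-invariant quasi-local unitary $Y_0$, independent of $H_{\rm err}$, such that starting from $Y_0^\dagger\mathcal J\psi$,*

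$$\varepsilon(t)\le C\frac{\lambda^2}{V^2}+C(1+V_0t)\,e^{-cV/V_0}. \tag{10}$$

*(c) Starting from $\mathcal J\psi$, local observables follow the adjusted gauge theory $H_{\rm adj}=H_0+\lambda\Phi(H_{\rm err})$:*

$$\big|\langle O\rangle_t-\langle\psi|e^{iH_{\rm adj}t}\Phi(O)e^{-iH_{\rm adj}t}|\psi\rangle\big|\le C_O\frac{V_0}{V}(1+V_0t)^{d+1}. \tag{11}$$

*(d) There are a quasi-local unitary $Y$ and an exactly gauge-invariant $H_{\rm ren}$, both depending on $H_{\rm err}$, with $\|H_{\rm ren}-H_{\rm adj}\|_{\kappa/2}\le CV_0^2/V$, such that starting from $Y^\dagger\mathcal J\psi$,*

$$\big|\langle O\rangle_t-\langle\psi|e^{iH_{\rm ren}t}\Phi(O)e^{-iH_{\rm ren}t}|\psi\rangle\big|\le C_O\Big[\frac{V_0}{V}+2^{-n_*}(1+V_0t)^{d+1}\Big]. \tag{12}$$

None of these bounds involves the system size, and no coefficient sequence is needed. A physical observable $O_{\rm phys}$ is read out by measuring $\Phi^{-1}(O_{\rm phys})$, which does not involve the ancillas. For non-Abelian groups, Eq. (9) also bounds the violation of the original Gauss law (1) after the controlled gates of Eq. (6) are undone.

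## III. $(1+1)$-D $\mathbb Z_2$ lattice gauge theory

Consider the model of Ref. [4],

$$H_0=J\sum_j\big(a_j^\dagger\tau^z_{j,j+1}a_{j+1}+{\rm H.c.}\big)-h\sum_j\tau^x_{j,j+1}.$$

At vertex $j$, put $s_1=g_j^{\rm tar}(-1)^{n_j}$, $s_2=\tau^x_{j-1,j}$ and $s_3=\tau^x_{j,j+1}$, so that Gauss's law reads $s_1s_2s_3=1$. The ancilla has four levels. In $|0\rangle$ the three entries of $x$ agree, and in $|k\rangle$ entry $k$ differs from the other two. For $r=1$, Eq. (5) becomes

$$W_j=\tfrac32|0\rangle\langle0|+\tfrac{11}2\sum_{k=1}^3|k\rangle\langle k|-\tfrac12\sum_{k=1}^3s_k\Big(\sqrt5\,|0\rangle\langle k|+3\,|l\rangle\langle l'|+{\rm H.c.}\Big), \tag{13}$$

where $\{k,l,l'\}=\{1,2,3\}$. Its spectrum depends only on $s_1s_2s_3$:

| $s_1s_2s_3$ | Eigenvalues of $W_j$ |
|---|---|
| $+1$ (target) | $0,\ 4,\ 7,\ 7$ |
| $-1$ (violation) | $1,\ 4,\ 4,\ 9$ |

The Hamiltonian $H_0'$ is $H_0$ with $J$ replaced by $4J$; see Sec. IV. If $\psi$ is a product state in the occupation and electric basis, then $\mathcal J\psi$ is a product state too.

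For comparison, the LPG of Ref. [4] is $\tau^x_{j-1,j}\tau^x_{j,j+1}+2g_j^{\rm tar}n_j$. With a uniform target and any period-two coefficient sequence, the protection term commutes with the gauge-breaking hop $a_j^\dagger a_{j+2}$. This error therefore remains resonant at every $V$, whereas Theorem 2 covers it.

### Sharpness of the bounds

Take $J=0$ and $g_j^{\rm tar}=1$. Fix an energy $J_0$ and $\lambda>0$, and set $\ell=\lceil V/J_0\rceil$ and $h=V/\ell\le J_0$. Then $V_0\le e^\kappa J_0+\lambda$. Divide a ring into blocks of $\ell+1$ vertices, and let $\psi$ have empty sites and $\tau^x=-1$ on all links.

Let $|\alpha_b\rangle$ be the initial state of the sites, inner links and ancillas of block $b$. Let $|\beta_b\rangle$ have its $\ell$ inner links flipped and each ancilla in its lowest state for the new configuration. Gauss's law then fails at exactly the two end vertices. By the table, the two states differ in energy by $2V-2h\ell=0$. Choose

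$$H_{\rm err}=e^{-\kappa(\ell+1)}\sum_b\big(|\beta_b\rangle\langle\alpha_b|+{\rm H.c.}\big),\qquad\|H_{\rm err}\|_\kappa=1.$$

The electric fields between blocks are conserved, so the blocks perform independent Rabi oscillations:

$$\varepsilon(t)=\frac{2}{\ell+1}\sin^2\!\big(\lambda e^{-\kappa(\ell+1)}t\big). \tag{14}$$

The violation reaches order $J_0/V$ at a time $e^{O(V/J_0)}/\lambda$. Within the error class of Theorem 2, the exponential lifetime of the plateau and the all-time bound in Eq. (9) can therefore be improved only in their constants.

## IV. Higher-dimensional and non-Abelian lattice gauge theories

A Kogut–Susskind Hamiltonian consists of mass and electric terms, hopping terms $a_j^\dagger U_{jj'}a_{j'}$, and plaquette terms ${\rm Tr}\,U_p$. We take the link operators $U$ in a nontrivial irreducible representation. Appendix A shows that on such terms $\Phi=\prod_j\Phi_j$, where

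$$\Phi_j(X)=\sum_x\mu(x)\,\theta_j(x)^\dagger X\,\theta_j(x). \tag{15}$$

A gauge-invariant term that touches only one body of a star is unchanged by $\Phi_j$. A hopping or plaquette term touches two bodies $k,l$ in each of its stars. The pair $(x_k,x_l)$ has the same law as the first two draws from the urn. With probability $r/(r+1)$ the second draw copies the first, and gauge invariance leaves the term unchanged. Otherwise the draws are independent and uniform, and $U$ averages to zero. Each vertex of the term thus contributes a factor $r/(r+1)$.

Hence $H_0'$ follows from $H_0$ by rescaling the hopping $J$ and the coupling $K_p$ of each plaquette with $\ell_p$ sides:

$$J\to(1+1/r)^2J,\qquad K_p\to(1+1/r)^{\ell_p}K_p. \tag{16}$$

This rule is exact and is the same for every finite group and every lattice.

The next table compares body orders, using Proposition 1 for the ancilla-free schemes.

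| Theory | Non-negative penalty, no ancilla | Any LPG, no ancilla | Eq. (5) | Ancilla levels |
|---|---|---|---|---|
| $\mathbb Z_2$ with matter, chain | 3 | $\ge2$ | 2 | 4 |
| $\mathbb Z_2$ with matter, square | 5 | $\ge3$ | 2 | 16 |
| $\mathbb Z_2$ with matter, cubic | 7 | $\ge4$ | 2 | 64 |
| Pure $S_3$, honeycomb | 3 | $\ge2$ | 2 | 36 |
| Pure $S_3$, square | 4 | $\ge2$ | 2 | 216 |
| Pure $S_3$, cubic | 6 | $\ge3$ | 2 | 7776 |

## V. Summary and outlook

We have constructed commuting two-body pseudogenerators for all finite gauge groups and all lattices. They give the exponential, size-independent protection of a full multi-body penalty, and they require no interaction between the ancillas and the simulated Hamiltonian.

The scheme has costs. The ancilla dimension $q^{m-1}$ does not depend on $V$ or on system size, but it is large for large groups and high coordination. Since $H_0'$ does not commute with $H_W$, our plateau bound after a plain quench is $V_0^2/V^2$, and the bound $\lambda^2/V^2$ requires the dressing $Y_0$. Miscalibration of $VH_W$ must be counted as part of $\lambda H_{\rm err}$. We have not optimized the numerical constants. A natural next question is whether an integer spectrum can be achieved with an ancilla whose dimension is polynomial in $m$ and $q$.

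## Appendix A: Properties of the pseudogenerators

### 1. Body order without ancillas

Let $\Pi=q^{-1}\sum_gG_j(g)$. The regular character vanishes for $g\ne e$. If an operator $B$ leaves one regular body untouched, then ${\rm Tr}[BG_j(g)]=0$ for $g\neq e$, and so ${\rm Tr}(B\Pi)={\rm Tr}B/q$. By linearity this holds for every sum of terms acting on fewer than $m'$ bodies.

If $2b<m'$, take $B=W^2$. Since $W\Pi=0$, we get ${\rm Tr}\,W^2=0$ and hence $W=0$. If $b<m'$ and $W\ge0$, take $B=W$ to get ${\rm Tr}\,W=0$, and again $W=0$. This proves Proposition 1. For diagonal $\mathbb Z_2$ operators, the first bound is the known nondeterministic degree of parity [18].

### 2. Kernel and gauge symmetry

Fix a vertex and drop the index $j$. Let $\mathcal H$ be the Hilbert space of everything except its ancilla. Consider functions $f:\Gamma^m\to\mathcal H$ with $f(xh)=G(h)^{-1}f(x)$, and set

$$\Psi_f=\sum_{[x]}\sqrt{q\mu(x)}\;|[x]\rangle\otimes\theta(x)f(x). \tag{A1}$$

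The summand does not depend on the representative, because $\theta(xh)=\theta(x)G(h)$. Each class has $q$ elements, so $\|\Psi_f\|^2=\sum_x\mu(x)\|f(x)\|^2$. Every state has the form (A1), so $f\mapsto\Psi_f$ is unitary.

Let $x'=x^{k,g}$. Then $\theta_k(g)\theta(x)=\theta(x')$, and $\mu(x)/\mu(x')=p_k(x_k|x')/p_k(x'_k|x')$. It follows that

$$\sqrt{p_k(x_k|x)\,p_k(x_k'|x)\,\mu(x)}=p_k(x_k|x')\sqrt{\mu(x')}.$$

Inserting this in Eq. (4) gives $E_k\Psi_f=\Psi_{\mathsf E_kf}$, where

$$(\mathsf E_kf)(x)=\sum_yp_k(y|x)\,f(x_1,\dots,x_{k-1},y,x_{k+1},\dots,x_m). \tag{A2}$$

This is the conditional expectation under $\mu$ given all entries except the $k$th. It is therefore an orthogonal projector, and $0\le W\le m\nu$.

A state $\Psi_f$ lies in $\ker W$ exactly when $f$ is independent of every entry. A constant $f=\psi$ obeys $f(xh)=G(h)^{-1}f(x)$ exactly when $\psi$ is gauge invariant at this vertex. In that case $\Psi_f=\mathcal J_j\psi$.

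Restoring the index, write $\mathcal J_j=\mathcal U_j|\Omega_j\rangle$. Here $|\Omega_j\rangle$ is an ancilla state, and $\mathcal U_j\in\mathcal A_{\{j\}}$ is the controlled unitary $\sum_{x_1=e}|[x]\rangle\langle[x]|\otimes\theta_j(x)$. Operators belonging to different vertices commute. The $W_j$ therefore commute, and conjugating by $\prod_j\mathcal U_j$ gives Theorem 1(b).

Equation (A1) also gives $G^+(h)\Psi_f=\Psi_{f(h^{-1}\cdot)}$. Left translations commute with each $\mathsf E_k$ and fix constant functions. Thus $G_j^+$ commutes with $W_j$ and is trivial on its kernel. Let $Q_j$ project onto the complement of that kernel. Together with the integer spectrum proved next, we obtain

$$1-\Pi_j\le Q_j\le W_j\le wQ_j, \tag{A3}$$

which gives Theorem 1(c).

### 3. Integer spectrum

By Eq. (A2), $W$ is unitarily equivalent to a restriction of $\mathcal L\otimes1$, where $\mathcal L=\nu\sum_k(1-\mathsf E_k)$ acts on scalar functions on $\Gamma^m$. It suffices to show that $\mathcal L$ has integer eigenvalues. Equation (3) gives

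$$\nu\,\mathsf E_k=r\sum_{l\ne k}\mathsf C_{kl}+\mathsf F_k,$$

where $\mathsf C_{kl}$ substitutes $x_l$ for $x_k$, and $\mathsf F_k$ averages uniformly over $x_k$.

For $I\subset\{1,\dots,m\}$, let $\mathcal F_I$ consist of the functions that depend only on the entries in $I$ and have zero uniform mean in each of them. The space of all functions is $\bigoplus_I\mathcal F_I$. Take $f\in\mathcal F_I$ with $|I|=n$.

- For $k\notin I$, we have $\mathsf E_kf=f$.
- For $k\in I$, we have $\mathsf F_kf=0$.
- For distinct $k,l\in I$, the function $\mathsf C_{kl}f$ depends on at most $n-1$ entries.
- For $k\in I$ and $l\notin I$, we have $\mathsf C_{kl}f=\sigma_{kl}f$, where $\sigma_{kl}$ exchanges entries $k$ and $l$.

Hence $\mathcal L$ is block triangular with respect to $n$. Its diagonal block on $\bigoplus_{|I|=n}\mathcal F_I$ acts as

$$f\mapsto n\nu f-r\!\!\sum_{k\in I,\,l\notin I}\!\!\sigma_{kl}f=\Big[n\nu-r\Big(T-T'-\tbinom{m-n}{2}\Big)\Big]f. \tag{A4}$$

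Here $T=\sum_{k<l}\sigma_{kl}$, and $T'$ acts on each $\mathcal F_I$ as the sum of the transpositions within $I$. The transpositions outside $I$ fix $f$, which accounts for the binomial coefficient.

The sum of all transpositions of a symmetric group acts on each irreducible representation as an integer, namely the sum of the contents of its Young diagram [19]. Both $T$ and $T'$ are therefore diagonalizable with integer eigenvalues. Moreover, $T'$ commutes with every permutation of the entries, and hence with $T$. The eigenvalues of (A4) are thus integers, which completes Theorem 1(a).

### 4. Projected operators

Let $X\in\mathcal A_S$. In $\mathcal J^\dagger X\mathcal J$, the factors with $j\notin S$ cancel. The remaining operations are conjugation by unitaries in $\mathcal A_S$, expectation in ancilla states, and averaging. They preserve $\mathcal A_S$ and do not increase the norm. Therefore $\|\Phi(X)\|_\kappa\le\|X\|_\kappa$ for every interaction.

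Now let $X$ act only on the original bodies. The gauge average extends the sum over $x_1=e$ in Eq. (6) to all of $\Gamma^m$, which gives Eq. (15). The maps $\Phi_j$ commute with each other and preserve gauge invariance. Since $\theta_j(x)$ is a product of one-body unitaries, they also preserve the set of bodies on which $X$ acts.

The urn defines a random partition $\pi$ of $\{1,\dots,m\}$: a fresh draw opens a block, and a copy joins the block of the entry it copies. Given $\pi$, the blocks carry independent uniform elements. Thus

$$\Phi_j=\sum_\pi\Pr(\pi)\prod_{B\in\pi}\mathcal T_B,$$

where $\mathcal T_B$ averages over conjugation by $\bigotimes_{k\in B}\theta_{j,k}(g)$. Each product is an orthogonal projector for the Hilbert–Schmidt inner product. The one-block partition acts as the identity on gauge-invariant operators, and it has probability

$$\prod_{i=1}^{m-1}\frac{ri}{ri+1}\ge\frac1m.$$

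So $\Phi_j\ge1/m$ on the gauge-invariant operators supported on any given set of bodies, and it is invertible there. This proves Theorem 1(d). For a term that meets $s$ stars of size at most $m$, $\Phi^{-1}$ increases the Hilbert–Schmidt norm by at most $m^s$. Hence $\|H_0'\|_\kappa$ is bounded independently of system size.

## Appendix B: Emergent gauge theories

### 1. Normal form

The following lemma adapts Refs. [15–17]. We include a proof because we need the algebras $\mathcal A_S$ and the dependence on the size of the off-diagonal part. Write $X(\varphi)=e^{i\varphi H_W}Xe^{-i\varphi H_W}$, and let $\bar X$ be its average over $\varphi\in[0,2\pi]$. By Theorem 1(a), this flow is $2\pi$-periodic and preserves each $\mathcal A_S$. Each term of $\bar X$ therefore commutes with $H_W$.

**Lemma.** *Let $H=VH_W+D+X$, where the terms of $D$ and $X$ are Hermitian and those of $D$ commute with $H_W$. Put $\xi=\|X\|_\kappa$. Assume $\|D\|_\kappa+\xi\le V_0$ and $V\ge160\pi V_0/\kappa$, and define $n_*$ as in Theorem 2. Then there is a unitary $Y=e^{A_{n_*}}\cdots e^{A_0}$ with $YHY^\dagger=VH_W+D_*+R$, where the terms of $D_*$ commute with $H_W$, and*

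$$\sum_n\|A_n\|_{\kappa/2}\le\frac{\pi\xi}V,\qquad\|R\|_{\kappa/2}\le2^{-n_*}\xi,\qquad\|D_*\|_{\kappa/2}\le2V_0,$$

$$\|D_*-D-\bar X\|_{\kappa/2}\le\frac{160\pi V_0\xi}{\kappa V}.$$

*Also $\|YBY^\dagger\|_{\kappa/2}\le2\|B\|_\kappa$ for every interaction $B$. If $D$ and $X$ commute with all $G^+$, so does $Y$.*

*Proof.* Assign $[A_{S},B_{S'}]$ to $S\cup S'$. It vanishes unless $S$ and $S'$ meet. Summing over the point of contact and using $|S|\le e^{\delta|S|}/(e\delta)$ gives, for $0<\delta<\kappa'$,

$$\|[A,B]\|_{\kappa'-\delta}\le\frac4{e\delta}\|A\|_{\kappa'}\|B\|_{\kappa'}.$$

Apply this $p$ times with step $\delta/p$, and use $p^p\le e^pp!$. With $\eta=4\|A\|_{\kappa'}/\delta$, we find $\|{\rm ad}_A^pB\|_{\kappa'-\delta}\le p!\,\eta^p\|B\|_{\kappa'}$. For $\eta\le1/2$ and $0\le u\le1$, it follows that

$$\|(e^{u\,{\rm ad}_A}-1)B\|_{\kappa'-\delta}\le2\eta\|B\|_{\kappa'}. \tag{B1}$$

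Start from $D_0=D$ and $X_0=X$. Given $VH_W+D_n+X_n$, define the anti-Hermitian interaction

$$A_n=\frac i{2\pi V}\int_0^{2\pi}(\varphi-\pi)X_n(\varphi)\,d\varphi.$$

Integration by parts gives $[A_n,VH_W]=\bar X_n-X_n$. Conjugation by $e^{A_n}$ then produces $D_{n+1}=D_n+\bar X_n$ and

$$X_{n+1}=\int_0^1(e^{u\,{\rm ad}_{A_n}}-1)(\bar X_n-X_n)\,du+(e^{{\rm ad}_{A_n}}-1)(D_n+X_n).$$

Choose $\delta_0=\kappa/4$, and $\delta_n=40\pi V_0/V\le\delta_0$ for $1\le n\le n_*$. Let $\kappa_0=\kappa$ and $\kappa_{n+1}=\kappa_n-\delta_n$, so that $\kappa_{n_*+1}\ge\kappa/2$. Write $\xi_n=\|X_n\|_{\kappa_n}$, and note that $\|A_n\|_{\kappa_n}\le\pi\xi_n/(2V)$.

Suppose that $\xi_i\le2^{-i}\xi$ for $i\le n$. Then $\|D_n\|_{\kappa_n}\le\|D\|_\kappa+2\xi\le2V_0$, and $\eta_n\le2\pi\xi_n/(V\delta_n)\le2^{-n}/20$. Equation (B1) yields

$$\xi_{n+1}\le2\eta_n(3\xi_n+2V_0)\le\frac{20\pi V_0}{V\delta_n}\,\xi_n\le\frac{\xi_n}2,$$

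which closes the induction. In particular, $\xi_1\le80\pi V_0\xi/(\kappa V)$.

Take $D_*=D_{n_*+1}$ and $R=X_{n_*+1}$. Geometric sums give the four displayed bounds. The bound on $YBY^\dagger$ follows from $\prod_n(1+2\eta_n)<2$. Every step preserves gauge invariance, because $H_W$ is gauge invariant. ∎

Telescoping the product that defines $Y$ shows that, for any operator $O$,

$$\|YOY^\dagger-O\|,\ \|Y^\dagger OY-O\|\le\sum_n\|[A_n,O]\|. \tag{B2}$$

For $O\in\mathcal A_Z$, the right side is at most $2\pi|Z|\|O\|\xi/V$.

### 2. Gauge violation

In the setting of the Lemma, let $\Psi(0)\in\ker H_W$ and $\chi(t)=Y\Psi(t)$. Put $\gamma=2\pi\xi/V$. Equation (B2) gives $\|Q_j\chi(0)\|\le\gamma$. By Eq. (A3), $\langle H_W\rangle_{\chi(0)}\le w|\Lambda|\gamma^2$.

The state $\chi$ evolves under $VH_W+D_*+R$, and only $R$ fails to commute with $H_W$. Since $0\le\sum_{j\in S}W_j\le w|S|$,

$$\Big|\frac d{dt}\langle H_W\rangle_\chi\Big|\le\sum_Sw|S|\,\|R_S\|\le w|\Lambda|\,2^{-n_*}\xi.$$

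Equation (B2) also gives $\|Q_j\Psi(t)\|\le\|Q_j\chi(t)\|+\gamma$. Squaring, summing over $j$ and using $Q_j\le W_j$, we obtain

$$\frac1{|\Lambda|}\sum_j\langle Q_j\rangle_t\le8\pi^2(w+1)\frac{\xi^2}{V^2}+2w\,\xi t\,2^{-n_*}. \tag{B3}$$

Now take $D=0$ and $X=K:=H_0'+\lambda H_{\rm err}$. Together with Eq. (A3), this proves the second bound in Eq. (9).

The first bound follows from energy conservation, as also noted in Ref. [17]:

$$V\langle H_W\rangle_t=\langle K\rangle_0-\langle K\rangle_t\le2|\Lambda|V_0.$$

Both bounds control $\langle Q_j\rangle$. Since $\mathcal U_j^\dagger Q_j\mathcal U_j\ge1-q^{-1}\sum_gG_j(g)$, they also hold for the original Gauss law after the gates are undone.

For Theorem 2(b), first apply the Lemma with $D=0$ and $X=H_0'$. This gives a gauge-invariant $Y_0$ with

$$Y_0HY_0^\dagger=VH_W+D_*+X',\qquad X'=R+\lambda Y_0H_{\rm err}Y_0^\dagger.$$

Here $\|X'\|_{\kappa/2}\le2\lambda+2^{-n_*}V_0$ and $\|D_*\|_{\kappa/2}+\|X'\|_{\kappa/2}\le5V_0$. Our assumption on $V$ allows a second application of the Lemma, with $(\kappa,V_0)$ replaced by $(\kappa/2,5V_0)$. In this frame the initial state is $\mathcal J\psi\in\ker H_W$, so Eq. (B3) applies with $\xi=\|X'\|_{\kappa/2}$. Because $Y_0$ commutes with every $\Pi_j$, the violation is the same in both frames. Equation (10) follows.

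### 3. Adjusted gauge theory

We use the Lieb–Robinson bound in the form of Ref. [20]. If a Hamiltonian obeys $\max_j\sum_{S\ni j}|S|e^{\rho\,{\rm diam}S}\|X_S\|\le v$, then operators on disjoint supports $Z$ and $S$ satisfy

$$\|[O(t),B_S]\|\le2|Z|\,\|O\|\,\|B_S\|\,e^{-\rho\,{\rm dist}(Z,S)}\big(e^{2vt}-1\big).$$

Elements of $\mathcal A_S$ act within distance one of $S$, and ${\rm diam}\,S<|S|$. The bound therefore applies with $\rho=\kappa/4$ and $v=CV_0$ to any Hamiltonian $F$ with $\|F\|_{\kappa/2}\le2V_0$.

Suppose also that $[F,H_W]=0$, and let $O_F(t)$ evolve under $VH_W+F$. The evolution under $VH_W$ factors out and preserves $\mathcal A_Z$, so the velocity does not depend on $V$. For any interaction $B$, group its terms according to their vertex nearest to $Z$. Use the trivial commutator bound inside the light cone and the Lieb–Robinson bound outside it. This gives

$$\|[B,O_F(t)]\|\le C_O\|B\|_0(1+V_0t)^d. \tag{B4}$$

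Apply the Lemma with $D=0$ and $X=K$, and write $H'=YHY^\dagger$. Then

$$e^{iHt}Oe^{-iHt}=Y^\dagger e^{iH't}(YOY^\dagger)e^{-iH't}Y.$$

We make three replacements.

1. Replace $YOY^\dagger$ by $O$. By Eq. (B2), the error is at most $C_OV_0/V$.
2. Replace $H'$ by $VH_W+\bar K$. The difference is $B=D_*-\bar K+R$, with $\|B\|_0\le CV_0^2/V$. By Duhamel's formula and Eq. (B4), the error is at most $C_O(V_0^2/V)\,t\,(1+V_0t)^d$.
3. Remove the outer $Y$. By Eqs. (B2) and (B4), the error is at most $C_O(V_0/V)(1+V_0t)^d$.

What remains is $O_{\bar K}(t)$. The operator $\bar K$ preserves $\ker H_W=\mathcal J\mathcal H_{\rm tar}$ and has the same matrix elements there as $K$. Since $\Phi(K)=H_{\rm adj}$, Eq. (7) gives

$$e^{-i(VH_W+\bar K)t}\mathcal J\psi=\mathcal Je^{-iH_{\rm adj}t}\psi.$$

This proves Eq. (11).

### 4. Renormalized gauge theory

With the same $Y$, define

$$H_{\rm ren}=H_{\rm adj}+\Phi(D_*-\bar K).$$

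This operator is gauge invariant. The Lemma and Appendix A4 give $\|H_{\rm ren}-H_{\rm adj}\|_{\kappa/2}\le160\pi V_0^2/(\kappa V)$. Since $D_*$ preserves $\ker H_W$, Eq. (7) shows that

$$e^{-i(VH_W+D_*)t}\mathcal J\psi=\mathcal Je^{-iH_{\rm ren}t}\psi.$$

For the initial state $Y^\dagger\mathcal J\psi$, the outer factors of $Y$ cancel exactly. Replacing $YOY^\dagger$ by $O$ costs at most $C_OV_0/V$. Dropping $R$ from $H'$ costs at most $C_O2^{-n_*}V_0t(1+V_0t)^d$, by Duhamel's formula and Eq. (B4) with $F=D_*$. This proves Eq. (12) and completes Theorem 2.
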